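\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thmm}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title{Complete polynomial vector fields with several zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial vector field on $\C^n$ is called complete if its solutions are defined for all complex times. In the plane, such a vector field vanishes at most once, provided that its zeros are isolated. We prove that this fails in every dimension $n\geq 4$, by exhibiting a complete divergence-free polynomial vector field on $\C^4$ with exactly two zeros, both non-degenerate. Next, we show that every set of at most $2^m$ points of $\C^n$, where $n\geq 4m+1$, is the zero set of a complete polynomial vector field. The solutions of these vector fields are exponential polynomials. We also prove that, among vector fields with that property, four is the least dimension in which two isolated zeros can occur.
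\end{abstract}

\section{Introduction}

Let $X$ be a polynomial vector field on $\C^n$. If all its solutions are entire, then $X$ is said to be complete, and it generates a one-parameter group of holomorphic automorphisms of $\C^n$. These automorphisms are in general transcendental. When they are contained in an algebraic group of polynomial automorphisms, $X$ has at most one isolated zero. Indeed, $X$ is then the sum of a semisimple and a locally nilpotent vector field which commute. The zeros of the first are the fixed points of a torus, which form a connected variety by Smith theory. The second has no isolated zero on this variety unless the variety is a point, by a theorem of A.~Bia{\l}ynicki-Birula \cite{BB}. It is natural to ask whether completeness alone leads to the same conclusion: can a complete polynomial vector field on $\C^n$ have two isolated zeros?

In dimension two, complete vector fields have been studied extensively since the work of M.~Suzuki \cite{Suzuki}. A.~Bustinduy \cite{Bus} proved that a complete polynomial vector field on $\C^2$ whose zeros are isolated has at most one zero. M.~Brunella \cite{Bru} classified the complete polynomial vector fields on $\C^2$, and S.~Kaliman, F.~Kutzschebauch and M.~Leuenberger \cite{KKL} studied the case of other affine surfaces. Much less is known in higher dimension. We mention the description by E.~Anders\'en \cite{And} of the complete algebraic vector fields on $(\C^*)^n$, and the analysis at infinity of complete polynomial vector fields carried out by J.~C.~Rebelo and H.~Reis \cite{RR}. To our knowledge, the above question has remained open for every $n\geq 3$.

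The aim of this article is to answer it for all $n\geq 4$. We write down a complete polynomial vector field on $\C^4$ having exactly two zeros, and we deduce that the number of zeros can grow exponentially with the dimension. We do not settle the case $n=3$ in general. However, we prove that Bustinduy's theorem does extend to $\C^3$ for the vector fields whose solutions are exponential polynomials, a class which contains our examples.

The construction has three steps. We start with a Lax equation on $\mathfrak{sl}_2(\C)\cong\C^3$, which is complete and vanishes along two parallel lines and along a third line joining them. Then we lift it, by means of a linear differential equation, to a hypersurface of $\C^5$ whose image in $\C^3$ meets each of the parallel lines at a single point. The key fact is that this hypersurface is isomorphic to $\C^4$. Finally, we remove the zeros lying over the third line by a change of time and the addition of a shear. The obstruction in dimension three is of a different nature: the stable manifolds of two zeros would give an exact $2$-form on $\C^3$ with a non-zero period.

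Throughout the article, vector fields are identified with derivations, and time is complex unless we say otherwise.

\section{Statement of the main results}

Let $X$ be a polynomial vector field on $\C^n$, with coordinates $z_1,\dots,z_n$. We denote by $\gamma_z$ the solution of $X$ with $\gamma_z(0)=z$. A \emph{first integral} of $X$ is a function $f$, possibly constant, such that $X(f)=0$. A zero of $X$ is \emph{non-degenerate} if the linear part of $X$ at that point is invertible. Our first result is the following.

\begin{thmm}\label{two}
For every $n\geq 4$ there is a complete polynomial vector field on $\C^n$ with exactly two zeros, both non-degenerate. For $n=4$ it can be chosen with integer coefficients and zero divergence.
\end{thmm}

The vector field is explicit. Let $(a,b,v,y)$ be coordinates on $\C^4$ and consider the polynomials
\[
x=1-a^2+ay+bv,\qquad c=bx-v,\qquad q=a^2+bc.
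\]
We shall see that the system
\begin{equation}\label{explicit}
\begin{aligned}
\dot a&=q(c-qb), &\qquad \dot v&=q\big(bcy-a(b^2+2)x-2qa\big)-ab,\\
\dot b&=-2qa, & \dot y&=qb(q-1+4x)+b^2-1
\end{aligned}
\end{equation}
is complete, and that its only zeros are $(0,1,-1,0)$ and $(0,-1,1,0)$.

\smallskip

From this example we deduce that, in high enough dimension, completeness imposes no restriction on a finite zero set.

\begin{thmm}\label{many}
Let $m\geq 0$ and $n\geq 4m+1$. Every subset of $\C^n$ with at most $2^m$ points is the zero set of a complete polynomial vector field all of whose zeros are non-degenerate.
\end{thmm}

There is an analogous statement for Hamiltonian vector fields (cf.\ Corollary~\ref{ham}).

\smallskip

Recall that an \emph{exponential polynomial} is a finite sum $\sum_\mu \pi_\mu(t)e^{\mu t}$, where $\mu\in\C$ and the $\pi_\mu$ are polynomials.

\begin{defin}\label{def-ep}
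A polynomial vector field on $\C^n$ is of \emph{exponential-polynomial type} if, for every $z\in\C^n$, the components of $\gamma_z$ are exponential polynomials.
\end{defin}

Such a vector field is complete. The exponents $\mu$ are allowed to depend on $z$. Thus the class contains the infinitesimal generators of algebraic group actions, and also their products with polynomial first integrals. The vector fields that we construct to prove Theorems~\ref{two} and~\ref{many} belong to it. Our last result shows that, within this class, the dimension in Theorem~\ref{two} cannot be lowered.

\begin{thmm}\label{three}
A vector field of exponential-polynomial type on $\C^3$ has at most one isolated zero.
\end{thmm}

\section{A Lax equation and its linear extension}\label{S-lax}

In this section we introduce the vector fields from which the example is built. We begin by recalling two standard ways of producing complete vector fields.

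\begin{lema}\label{basic}
Let $X$ be a complete polynomial vector field on $\C^n$.
\begin{enumerate}[ (a)]
\item If $f$ is a polynomial first integral of $X$, then $fX$ is complete.
\item If $A(z)$ is a $k\times k$ matrix and $B(z)$ a column vector, both with polynomial entries, then the system $\dot z=X(z)$, $\dot w=A(z)w+B(z)$ on $\C^n\times\C^k$ is complete.
\end{enumerate}
\end{lema}

\begin{proof}
The solutions of $fX$ are $t\mapsto\gamma_z(f(z)t)$. In (b), the function $w(t)$ satisfies an inhomogeneous linear system with entire coefficients, so it is entire.
\end{proof}

Let $(a,b,c)$ be coordinates on $\C^3$. We set
\[
q=a^2+bc,\qquad L=(c-qb)\,\partial_a-2a\,\partial_b+2qa\,\partial_c,
\]
and we note for later use that
\begin{equation}\label{La}
L(a)=c-qb=-a^2b-c(b^2-1).
\end{equation}

\begin{prop}\label{lax}
The vector field $L$ is of exponential-polynomial type and has zero divergence. The polynomials $q$ and $r=c+qb$ are first integrals of $L$. The zero set of $L$ is the union of the three lines
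\[
\ell_{+}=\{a=0,\ b=1\},\qquad \ell_{-}=\{a=0,\ b=-1\},\qquad \ell_0=\{a=c=0\}.
\]
\end{prop}

\begin{proof}
The differential equation defined by $L$ can be written as $\dot M=[\xi,M]$, where
\[
M=\begin{pmatrix} a&b\\ c&-a\end{pmatrix},\qquad \xi=\begin{pmatrix}0&1\\ q&0\end{pmatrix}.
\]
Hence $q=-\det M$ is a first integral. Consequently $\xi$ is constant along each solution, and $M(t)=e^{t\xi}M(0)e^{-t\xi}$. Moreover, $L(r)=2qa-2qa=0$ and $\dv L=-2ab+2ab=0$. The description of the zeros follows from \eqref{La}.
\end{proof}

The ideal of $\ell_+\cup\ell_-$ is generated by $a$ and $b^2-1$. We introduce one new variable for each generator. On $\C^5$, with coordinates $(a,b,c,x,y)$, we consider the polynomial
\[
h=ay+(b^2-1)x
\]
and the vector fields
\begin{equation}\label{YS}
\begin{aligned}
Y&=L+(cy-abx)\,\partial_x+\big(aby+b(b^2+3)x\big)\,\partial_y,\\
S&=-a\,\partial_x+(b^2-1)\,\partial_y,\\
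\widetilde X&=qY+S.
\end{aligned}
\end{equation}

\begin{prop}\label{five}
The vector field $\widetilde X$ is complete, has zero divergence, and admits $q$, $r$ and $h$ as first integrals. Moreover, it is of exponential-polynomial type.
\end{prop}

\begin{proof}
The vector field $\widetilde X$ projects onto $qL$, and its last two components are affine functions of $(x,y)$. Hence it is complete by Lemma~\ref{basic}, and $q$ and $r$ are first integrals. Using \eqref{La} we obtain
\begin{align*}
Y(h)&=\big(-a^2b-c(b^2-1)\big)y+a\big(aby+b(b^2+3)x\big)\\
&\qquad -4abx+(b^2-1)(cy-abx).
\end{align*}
The terms in $y$ cancel, and the coefficient of $x$ is $ab\big((b^2+3)-4-(b^2-1)\big)=0$. Clearly $S(h)=0$, so $\widetilde X(h)=0$. Since $\dv Y=\dv L-ab+ab=0$, $\dv S=0$ and $Y(q)=0$, we also have $\dv\widetilde X=0$.

It remains to prove the last assertion. Using \eqref{La} again, we find
\begin{align*}
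Y^2(x)&=2qay+\big(bc(b^2+3)-b\,L(a)+2a^2+a^2b^2\big)x\\
&=2qay+2q(b^2+1)x=4qx+2qh
\end{align*}
and $S(Y(x))=c(b^2-1)+a^2b=-L(a)$. As $\widetilde X(x)=qY(x)-a$ and $Y(y)=b(h+4x)$, it follows that
\[
\widetilde X^2(x)=4q^3x+2q^3h-2q(c-qb),\qquad \widetilde X(y)=qb(h+4x)+b^2-1.
\]
Along a solution, $q$ and $h$ are constant and $a,b,c$ are exponential polynomials. The first identity is then a linear equation for $x(t)$ with constant coefficients, whose inhomogeneous term is an exponential polynomial. Therefore $x(t)$ is an exponential polynomial, and by the second identity so is $y(t)$.
\end{proof}

\section{Vector fields with prescribed zeros}

In this section we prove Theorems~\ref{two} and~\ref{many}. Keeping the notation of Section~\ref{S-lax}, we set
\[
F=q-h,\qquad W=\{F=1\}=\big\{a^2+bc-1=ay+(b^2-1)x\big\}\subset\C^5.
\]
The projection $W\to\C^3$ onto the first three coordinates is a bundle of affine lines over the complement of $\ell_+\cup\ell_-$. Its image contains only one point of each of these two lines, the one where $q=1$. Hypersurfaces of this kind are affine modifications, and lifting vector fields to them is a familiar device (cf.\ \cite{KZ}).

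\begin{lema}\label{affine}
Let $v=bx-c$. Then $(a,b,v,y,F)$ is a polynomial coordinate system on $\C^5$. In particular, $(a,b,v,y)\colon W\to\C^4$ is an isomorphism.
\end{lema}

\begin{proof}
We have $F-a^2+ay=bc+(1-b^2)x=x-bv$. Hence the original coordinates are recovered by the formulas
\[
x=F-a^2+ay+bv,\qquad c=bx-v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Proposition~\ref{five}, $F$ is a first integral of $\widetilde X$. Thus $\widetilde X$ restricts to a polynomial vector field $X_4$ on $W\cong\C^4$, which is complete and of exponential-polynomial type. Taking into account that $h=q-1$ on $W$, we see that $X_4$ is given by \eqref{explicit} in the coordinates $(a,b,v,y)$. The change of coordinates in Lemma~\ref{affine} has constant Jacobian, and in the new coordinates $\widetilde X$ has no component along $\partial_F$. Therefore $\dv X_4=0$.

Let $p=(a,b,c,x,y)\in W$ be a zero of $\widetilde X$. If $q(p)=0$, then $S$ vanishes at $p$, so that $a=0$ and $b^2=1$. This gives $h(p)=0$ and $F(p)=0$, which is impossible. Hence $q(p)\neq0$ and $L$ vanishes at $(a,b,c)$. Since $q=0$ on $\ell_0$, Proposition~\ref{lax} shows that $a=0$ and $b=\varepsilon$, with $\varepsilon=\pm1$. Then $h(p)=0$, so $q(p)=1$ and $c=\varepsilon$. The last two components of $\widetilde X$ at $p$ are now $\varepsilon y$ and $4\varepsilon x$. We conclude that the zeros of $X_4$ are exactly the two points
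\[
p_\varepsilon=(0,\varepsilon,\varepsilon,0,0),\qquad \varepsilon=\pm1 .
\]

Since $\partial F/\partial c=b$ does not vanish at $p_\varepsilon$, the functions $a$, $\beta=b-\varepsilon$, $x$ and $y$ are local coordinates on $W$ centered at $p_\varepsilon$. By \eqref{La} and \eqref{YS}, the linear part of $X_4$ in these coordinates is
\[
\dot a=-2\beta,\qquad \dot\beta=-2a,\qquad \dot x=\varepsilon y-a,\qquad \dot y=4\varepsilon x+2\varepsilon\beta .
\]
It is block triangular with eigenvalues $2,-2,2,-2$, so $p_\varepsilon$ is non-degenerate.

For $n>4$ it suffices to take $X_4+\sum_j w_j\partial_{w_j}$ on $\C^4\times\C^{n-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Let $k\leq 2^m$ be the number of points of the given set. Let $X'$ be the vector field on $(\C^4)^m$ which equals $X_4$ on each factor. It has $2^m$ zeros, all non-degenerate. Since $r(p_\varepsilon)=2\varepsilon$, these zeros are separated by the first integrals $r_1,\dots,r_m$ that $r$ defines on the factors. Hence there is a polynomial first integral $f$ of $X'$ which equals $1$ at $k$ of the zeros and vanishes at the others. On $\C^{4m}\times\C\times\C^{n-4m-1}$ we consider
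\[
X=X'+(fw+1)\,\partial_w+\sum_j w_j\partial_{w_j}.
\]
This vector field is of exponential-polynomial type, because $f$ is constant along each solution. Its zeros are the $k$ points $(p,-1,0)$, where $X'(p)=0$ and $f(p)=1$. At each of them the linear part is block triangular with invertible diagonal blocks.

It remains to move these points onto the given set. If $k\leq1$ a translation suffices. Otherwise $n\geq2$, and any $k$ points can be sent to the points $(0,j,0,\dots,0)$, $1\leq j\leq k$, by a polynomial automorphism. Indeed, after a linear change we may assume that $z_1$ separates them. Then we add suitable interpolation polynomials in $z_1$ to $z_2,\dots,z_n$, and finally a polynomial in $z_2$ to $z_1$. Polynomial automorphisms preserve all the properties under consideration.
\end{proof}

\begin{cor}\label{ham}
Let $0\leq k\leq 2^m$ and $n\geq 4m+1$. There is a polynomial on $\C^{2n}$ with exactly $k$ critical points, all non-degenerate, whose Hamiltonian vector field is complete. For $k=2$ one can take $n=4$.
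\end{cor}

\begin{proof}
Let $X$ be a vector field on $\C^n$ with $k$ zeros, given by Theorem~\ref{many} or Theorem~\ref{two}, and let $H(z,\zeta)=\sum_i\zeta_iX(z_i)$. Hamilton's equations are $\dot z=X(z)$, $\dot\zeta=-DX(z)^{T}\zeta$. They are complete by Lemma~\ref{basic}. Their zeros are the points $(p,0)$ with $X(p)=0$, and these are non-degenerate.
\end{proof}

\section{Vector fields of exponential-polynomial type}

In this section we establish the general properties needed for Theorem~\ref{three}. Here $X$ denotes a vector field of exponential-polynomial type on $\C^n$, where $n\geq1$ is arbitrary. We first show that the linear equations satisfied by the individual solutions can be assembled into a single one.

\begin{prop}\label{operator}
There is a monic polynomial $P(T)=T^d+\sum_{j<d}f_jT^j$, whose coefficients $f_j$ are polynomial first integrals of $X$, such that $P(X)z_i=0$ for $i=1,\dots,n$.
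\end{prop}

\begin{proof}
For $j\geq0$ consider the infinite row of polynomials $\rho_j=(X^{j+k}z_i)_{1\leq i\leq n,\,k\geq0}$. Its value at $z$ lists the derivatives of $\gamma_z^{(j)}$ at $t=0$. Hence the set $Z_d$ of points $z$ for which $\gamma_z,\gamma_z',\dots,\gamma_z^{(d)}$ are linearly dependent over $\C$ is Zariski closed: it is defined by the minors of order $d+1$ of the rows $\rho_0,\dots,\rho_d$. By hypothesis the sets $Z_d$ cover $\C^n$, so one of them equals $\C^n$ by Baire's theorem. Let $d$ be the least index with this property. Then $\rho_0,\dots,\rho_{d-1}$ are linearly independent over $\C(z)$, and
\begin{equation}\label{rows}
\rho_d+\sum_{j<d}f_j\rho_j=0
\end{equation}
for certain $f_j\in\C(z)$. Applying $X$ to the entry $(i,k)$ of \eqref{rows} and subtracting the entry $(i,k+1)$, we get $\sum_j X(f_j)\rho_j=0$. Therefore the $f_j$ are first integrals.

To see that they are polynomials, let $E$ be a splitting field of $P$ over $\C(z)$. The derivation $X$ extends to $E$, and it annihilates the roots of $P$ because they are algebraic over $\C(f_0,\dots,f_{d-1})$. Let $\mu$ be a root and write $P=(T-\mu)Q$, with $Q=\sum_{j<d}b_jT^j$ and $X(b_j)=0$. If all the elements $Q(X)z_i$ were zero, then applying $X^k$ would give $\sum_j b_j\rho_j=0$, which is impossible. So $u=Q(X)z_i\neq0$ for some $i$. We have $Xu=\mu u$, and therefore
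\[
\mu^ku=X^ku=\sum_j b_j\,X^{j+k}z_i\in\sum_j b_j\,\C[z]\qquad\text{for all }k\geq0 .
\]
Thus $\C[z][\mu]$ is contained in a finitely generated $\C[z]$-module, and $\mu$ is integral over $\C[z]$. It follows that the rational functions $f_j$ are integral over $\C[z]$, so they belong to $\C[z]$.
\end{proof}

We fix such a polynomial $P$. For $p\in\C^n$, we denote by $P_p\in\C[T]$ the polynomial obtained by evaluating its coefficients at $p$. We shall use the following result (cf.\ \cite{BB}, and \cite{JL} for a stronger statement).

\begin{teo}[Bia{\l}ynicki-Birula]\label{BBthm}
An algebraic action of the additive group $(\C,+)$ on an irreducible affine variety of positive dimension has no isolated fixed points.
\end{teo}

\begin{lema}\label{nondeg}
Every isolated zero of $X$ is non-degenerate.
\end{lema}

\begin{proof}
Let $p$ be an isolated zero, and let $R$ be the ring of formal power series at $p$, with maximal ideal $\mathfrak m$. By the Poincar\'e--Dulac theorem (cf.\ \cite[\S4]{IY}) there are formal coordinates $y_1,\dots,y_n$ in which $X=X_s+X_{\mathrm{nil}}$. Here $X_s=\sum_i\lambda_iy_i\partial_{y_i}$ commutes with $X$, the $\lambda_i$ are the eigenvalues of the linear part, and $X_{\mathrm{nil}}$ acts nilpotently on each $R/\mathfrak m^N$. The ideal $I=(y_i:\lambda_i\neq0)$ is generated by $X_s(R)$, so it is preserved by $X$.

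Suppose that some $\lambda_i$ vanishes. Then $R/I$ is a power series ring in at least one variable. The derivation induced by $X$ on $R/I$ is not zero, because $X(R)$ generates an $\mathfrak m$-primary ideal of $R$. Let $J\subset R$ be the ideal generated by the first integrals $f_j-f_j(p)$, which is also preserved by $X$. We claim that $R/(I+J)$ has positive dimension. Otherwise the domain $R/I$ would be finite over the subring formed by the power series in the $f_j-f_j(p)$. Since $X$ vanishes on that subring and the characteristic is zero, $X$ would vanish on $R/I$. This proves the claim.

Write $P_p(T)=T^eQ(T)$ with $Q(0)\neq0$. In $R/(I+J)$ we have $Q(X)X^ez_i=0$. On this ring $X$ coincides with $X_{\mathrm{nil}}$, so $Q(X)$ is invertible modulo each power of the maximal ideal, and hence injective. It follows that $X^kz_i\in I+J$ for all $k\geq e$ and all $i$. Therefore the algebraic set
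\[
V_0=\{X^kz_i=0 : k\geq e,\ 1\leq i\leq n\}
\]
has an irreducible component of positive dimension through $p$. But $V_0$ is the set of points whose solution is a polynomial in $t$ of degree less than $e$. So it is invariant, and the flow restricts to an algebraic action of $(\C,+)$ on each of its components. By Theorem~\ref{BBthm}, $p$ is not an isolated zero, which is a contradiction.
\end{proof}

The last lemma of this section says that stable and unstable sets are algebraic.

\begin{lema}\label{basin}
Let $p$ be a zero of $X$, and let $\Sigma$ be the set formed by $0$ and the roots of $P_p$. Let $\theta\in\C^*$ be such that the numbers $\re(\theta\mu)$, $\mu\in\Sigma$, are pairwise distinct. Then the sets
\[
B^\pm=\Big\{z\in\C^n:\lim_{s\to\pm\infty}\gamma_z(\theta s)=p\Big\},
\]
where $s$ is real, are Zariski closed and invariant by the flow, and $B^+\cap B^-=\{p\}$.
\end{lema}

\begin{proof}
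The invariance is clear, since the maps of the flow commute and fix $p$. As the $f_j$ are first integrals, both sets are contained in $V=\{z:f_j(z)=f_j(p)\text{ for all }j\}$. For $z\in V$ we have $P_p(d/dt)\gamma_z=0$, and hence
\[
\gamma_z(t)-p=\sum_{\mu\in\Sigma}\pi_\mu(t,z)\,e^{\mu t}.
\]
Each $\pi_\mu$ is a polynomial in $t$ whose coefficients are affine functions of the vectors $\gamma_z(0),\dots,\gamma_z^{(d-1)}(0)$, and thus polynomial functions of $z$. Looking at the non-zero term for which $\re(\theta\mu)$ is largest, we see that $z\in B^+$ if and only if $\pi_\mu(\cdot,z)=0$ whenever $\re(\theta\mu)\geq0$. In the same way, $z\in B^-$ if and only if $\pi_\mu(\cdot,z)=0$ whenever $\re(\theta\mu)\leq0$. The lemma follows.
\end{proof}

\section{End of the proof of Theorem~\ref{three} and consequences}

In this section we specialize to dimension three. In that case, for a suitable direction of time, the stable manifold of a zero is either open or a hypersurface.

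\begin{prop}\label{darboux}
Let $X$ be a vector field of exponential-polynomial type on $\C^3$, and let $p$ be an isolated zero which is not the only zero of $X$. Then there are an irreducible polynomial $g$ and a polynomial first integral $\kappa$ such that
\begin{enumerate}[ (a)]
\item $X(g)=\kappa g$,
\item the closure of the orbit of each point of $\{g=0\}$ contains $p$,
\item $\kappa(p)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{nondeg}, the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $X$ at $p$ are non-zero. We choose $\theta$ as in Lemma~\ref{basin} and such that the three numbers $\re(\theta\lambda_i)$ are non-zero. Replacing $\theta$ by $-\theta$ if necessary, we may assume that at least two of them are negative. The algebraic set $B^+$ does not contain the other zeros of $X$, so it has empty interior. Hence exactly two of these numbers are negative. By the stable manifold theorem, $B^+$ contains a submanifold of real dimension four and $B^-$ contains a point $z_0\neq p$.

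Thus $B^+$ has an irreducible component $\{g=0\}$ of complex dimension two, with $g$ irreducible. This component is invariant by the flow, so $X(g)=\kappa g$ for some polynomial $\kappa$. This gives (a), and (b) holds by the definition of $B^+$. In particular $g(p)=0$.

If $g(z)\neq0$, then $g\circ\gamma_z$ is an exponential polynomial without zeros. By Hadamard's factorization theorem it has the form $g(z)e^{\mu t}$, so its logarithmic derivative $\kappa\circ\gamma_z$ is constant. Therefore $X(\kappa)$ vanishes on a dense set, and $\kappa$ is a first integral.

Finally, suppose that $\kappa(p)=0$. Since the orbit of $z_0$ accumulates at $p$, the first integral $\kappa$ vanishes on it. Then $g$ is constant on this orbit, with value $g(p)=0$. Hence $z_0\in B^+\cap B^-$, contradicting Lemma~\ref{basin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Suppose that $p_1\neq p_2$ are isolated zeros, and let $g_i,\kappa_i$ be the polynomials that Proposition~\ref{darboux} associates with $p_i$. By (b) we have $g_2(p_1)\neq0$, and then (a) gives $\kappa_2(p_1)=0$. In the same way $g_1(p_2)\neq0$ and $\kappa_1(p_2)=0$. Together with (c), this shows that $\kappa_1$ and $\kappa_2$ are linearly independent over $\C$.

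By (b), the first integral $\kappa_2$ vanishes on $\{g_1=0\}$. Thus $g_2$ is constant on each orbit contained in this surface, and by (b) again it equals $g_2(p_1)$ on the whole surface. Hence $g_2=g_2(p_1)+g_1u$ for some polynomial $u$. In particular $g_1$ and $g_2$ are coprime, and $dg_1\wedge dg_2=g_1\,dg_1\wedge du$ is divisible by $g_1$. By symmetry it is also divisible by $g_2$. Consequently
\[
\omega=\frac{dg_1}{g_1}\wedge\frac{dg_2}{g_2}
\]
is a closed polynomial $2$-form on $\C^3$, and so it is exact.

We now show that $\omega$ has a non-zero period. Since $\C^3$ is not a countable union of proper algebraic subsets, there is a point $z$ such that $g_1(z)g_2(z)\neq0$ and such that the numbers $\alpha_i=\kappa_i(z)$, $i=1,2$, are linearly independent over $\Q$. Write $\gamma_z(t)=\sum_\mu\pi_\mu(t)e^{\mu t}$. Let $\nu_1,\dots,\nu_k$ be a $\Z$-basis of the subgroup $\Lambda\subset\C$ generated by $\alpha_1$, $\alpha_2$ and the exponents $\mu$. For $\mu=\sum_j m_j\nu_j\in\Lambda$ and $w\in(\C^*)^k$, we set $w^\mu=\prod_j w_j^{m_j}$. By (a),
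\[
g_i\Big(\sum_\mu\pi_\mu(t)e^{\mu t}\Big)=g_i(z)\,e^{\alpha_it},\qquad i=1,2.
\]
The functions $t,e^{\nu_1t},\dots,e^{\nu_kt}$ are algebraically independent over $\C$. So these identities remain true when we replace each $e^{\nu_jt}$ by $w_j$ and then put $t=0$. In other words, the map
\[
\Phi\colon(\C^*)^k\to\C^3,\qquad \Phi(w)=\sum_\mu\pi_\mu(0)\,w^\mu,
\]
satisfies $g_i\circ\Phi=g_i(z)\,w^{\alpha_i}$. Writing $\alpha_i=\sum_j m_{ij}\nu_j$, we obtain
\[
\Phi^*\omega=\sum_{j<l}(m_{1j}m_{2l}-m_{1l}m_{2j})\,\frac{dw_j}{w_j}\wedge\frac{dw_l}{w_l}.
\]
As $\alpha_1$ and $\alpha_2$ are linearly independent over $\Q$, one of these coefficients is non-zero. The integral of $\Phi^*\omega$ over the corresponding real $2$-torus is then non-zero, which contradicts the exactness of $\omega$.
\end{proof}

Combining our results, we obtain:

\begin{cor}
There is a vector field of exponential-polynomial type on $\C^n$ with at least two isolated zeros if and only if $n\geq4$.
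\end{cor}

\begin{proof}
For $n\geq4$, the vector fields constructed in the proof of Theorem~\ref{two} are of exponential-polynomial type. For $n\leq3$ we apply Theorem~\ref{three} to $X+\sum_j w_j\partial_{w_j}$ on $\C^n\times\C^{3-n}$.
\end{proof}

\begin{obs}
Two questions remain open. The first is whether Theorem~\ref{three} holds for every complete polynomial vector field on $\C^3$; our proof that the stable manifolds are algebraic uses Definition~\ref{def-ep} in an essential way. The second is whether, for a fixed $n\geq4$, the number of isolated zeros of a complete polynomial vector field on $\C^n$ is bounded. By Theorem~\ref{many}, such a bound would have to grow at least exponentially with~$n$.
\end{obs}

\end{document}
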